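\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\title{Exact and Optimal Detection of Directionality in Gaussian Random Fields with Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether an image contains more directional structure than chance would produce depends on the covariance of its background, which is rarely known. Available nonparametric tests of isotropy therefore rely on large-sample approximations and weak dependence. We show that Gaussian fields observed on a disc require neither. For every isotropic covariance, the monogenic measure of directionality is conditionally the length of a planar random walk whose step lengths can be read from the image. This gives an exact $p$-value in closed form. With a computable correction, the false alarm guarantee carries over to pixel images, for every image size and every spectrum that is isotropic in a chosen band. We then prove that the guarantee is asymptotically free. Tests of this type reproduce the local power of any test that knows the background spectrum. One of them detects every anisotropic stationary Gaussian field and, for continuous positive spectra, attains the optimal miss exponent, which is determined by the geometric and harmonic angular means of the spectrum. A scanning version attains the sharp threshold for detecting a directional patch of unknown position and orientation.
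\end{abstract}

\section{Introduction}

Oriented patterns carry much of the information in images of ocean surfaces, planetary topography, tissue and fibrous materials. A common way to find them is to compute a normalized measure of directionality, such as the coherency of the monogenic signal \cite{Felsberg,Unser}, and to flag large values. A finite sample of an isotropic field also has nonzero coherency, however. How large it can be depends on the covariance of the background, which is unknown and may change from one patch to the next.

Olhede, Ram\'irez and Schreier \cite{ORS} formulated this problem for random fields, and asked how one can tell whether a value such as $0.6$ indicates directional structure. Their null hypothesis is a perfectly unidirectional field, and their threshold comes from Markov's inequality. They left open both a sharper calibration and a test localized in space and wavenumber. A test of that null hypothesis puts a strongly but imperfectly oriented field in the same class as white noise. To establish that directional structure is \emph{present}, one has to reject isotropy, and this is the problem that we treat.

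There are many tests of isotropy; see the review \cite{Weller}. They use level curves \cite{Cabana,Azais}, variograms \cite{Guan}, periodograms \cite{VanHala,Eckle} or local directional features \cite{Baumhakel}. When the covariance is unknown, they are calibrated by limit theorems that require it to decay, usually with a variance estimated from blocks of a size chosen by the user. We know of no test for planar fields whose false alarm probability is guaranteed at a finite image size for all isotropic covariances, and of no result saying how much power such a guarantee must cost.

Our starting point is that an isotropic Gaussian field has far more symmetry than the plane. Rotating the image is of no use for calibration, since a measure of directionality does not change. But each angular Fourier mode can be rotated \emph{by its own angle} without changing the law of the field, and this destroys directional structure. The independence of these modes is classical \cite{Yadrenko}, and phase randomization is familiar from surrogate time series \cite{Theiler}. The closest precedent is in cosmology, where phases of spherical harmonic coefficients, and random walks built from them, are used to check the Gaussian isotropic model on the whole sky \cite{Coles,Stannard,Naselsky}. Our contributions are the exact law of the planar directionality measure, its transfer to sampled images, and the proof that calibration by phases is optimal.

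Section \ref{sec:prelim} introduces the angular modes. In Section \ref{sec:law} we find the exact null distribution of the monogenic measure (Theorem \ref{th:walk}). Section \ref{sec:test} gives a threshold for pixel images (Theorem \ref{th:pixel}) and proves optimality against weak anisotropy, fixed anisotropy and localized patches (Theorems \ref{th:local}--\ref{th:patch}). Section \ref{sec:examples} contains closed-form examples.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Images and their transforms}

Wavenumbers are written $\bk=k[\cos\kappa,\sin\kappa]^T$, and a function of $k$ alone is called radial. Let $\lambda$ be Lebesgue measure divided by $(2\pi)^2$, so that the torus $\mathbb T=[-\pi,\pi)^2$ has mass one, and let $\|\cdot\|$ be the norm of $L^2(\lambda)$. Let $B_R$ be the disc of radius $R$ about the origin, and $n$ the number of points of $\mathbb Z^2$ in it. A taper is a radial function $w$ with values in $[0,1]$ that vanishes outside $B_R$.

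A \emph{continuous image} is a real, zero-mean, measurable Gaussian field $f$ on $B_R$ with $\int E f^2\,d\x<\infty$. It is \emph{isotropic} if its covariance is invariant under rotations about the origin; stationarity is not required. Its transform is
\begin{equation}\label{eq:F}
F(\bk)=n^{-1/2}\int w(\x)f(\x)e^{-i\bk^T\x}\,d\x .
\end{equation}
A \emph{pixel image} is the restriction to $B_R$ of a real, zero-mean, stationary Gaussian field $f(\x)=\int_{\mathbb T}e^{i\bu^T\x}d\mathcal Z(\bu)$ on $\mathbb Z^2$. Its spectral measure $M$ is arbitrary, and we put $\sigma^2=M(\mathbb T)$. Spectral densities are taken with respect to $\lambda$. For a pixel image, the integral in \eqref{eq:F} is replaced by a sum over $\mathbb Z^2$.

\subsection{Angular modes and phase tests}

Fix an annulus $A$ centered at the origin, which for continuous images may be the whole plane. We restrict $F$ to $A$ and regard it as an element of the real Hilbert space $\cH$ of functions in $L^2(A,\lambda)$ with $F(-\bk)=F^*(\bk)$. Its angular modes are defined by
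\begin{equation}\label{eq:modes}
F(\bk)=\sum_{m\in\mathbb Z}F_m(k)e^{im\kappa},\qquad F_{-m}=(-1)^mF_m^* .
\end{equation}
We call $P(k)=\sum_m|F_m(k)|^2$ the ring power and $e_m=\|F_m\|^2$ the mode energies. Given complex numbers $\zeta_1,\zeta_2,\ldots$ of modulus one, set $\zeta_0=1$, $\zeta_{-m}=\zeta_m^*$ and
\[
U_\zeta F=\sum_m\zeta_mF_m(k)e^{im\kappa}.
\]
The maps $U_\zeta$ form a group of isometries of $\cH$ that preserve $P$ and every $e_m$. We write $E_\zeta$ and $\Pr_\zeta$ for averages over independent uniform $\zeta_1,\zeta_2,\ldots$, with $F$ held fixed.

\begin{definition}
A \emph{phase test of level $\alpha$} is a Borel function $\varphi:\cH\to[0,1]$, the probability of rejection, such that $E_\zeta\varphi(U_\zeta F)\le\alpha$ for every $F\in\cH$.
\end{definition}

Any statistic $\Psi$ yields such a test, which rejects when
\begin{equation}\label{eq:pval}
p_\Psi(F)={\Pr}_\zeta\{\Psi(U_\zeta F)\ge\Psi(F)\}
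\end{equation}
is at most $\alpha$. This is the usual construction of a randomization test \cite{Hoeffding}.

\section{Exact statistical characterization of the monogenic measure}
\label{sec:law}

\begin{lemma}\label{lem:inv}
For an isotropic continuous image, the modes $F_0,F_1,\ldots$ are independent, and $U_\zeta F$ has the law of $F$ for every $\zeta$. Hence $E\varphi(F)\le\alpha$ for every phase test of level $\alpha$.
\end{lemma}
\begin{IEEEproof}
A rotation by $\beta$ multiplies $F_m$ by $e^{im\beta}$ and preserves the law of $F$. The covariance of $F_m$ and $F_l$ therefore vanishes unless $m=l$, and their complementary covariance vanishes unless $m+l=0$. So the jointly Gaussian modes with $m\ge0$ are independent, and those with $m\ge1$ are proper, hence circularly symmetric. Finally, $E\varphi(F)=E\,E_\zeta\varphi(U_\zeta F)\le\alpha$.
\end{IEEEproof}

For an integer $q\ge1$ and a real radial weight $a$ with $\int_A|a|P\,d\lambda<\infty$, consider
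\begin{equation}\label{eq:T}
T=\int_Aa(k)e^{-2iq\kappa}|F(\bk)|^2\,d\lambda .
\end{equation}
The weight may depend on the image through $P$. If $\mathcal R^{(1)},\mathcal R^{(2)}$ are the Riesz transforms, then $\mathcal R^{(1)}+i\mathcal R^{(2)}$ has the multiplier $-ie^{i\kappa}$. By Parseval's identity, for $q=1$, $a=1$ and $A=\mathbb R^2$,
\[
\hat\cU=\frac{|T|}{\|F\|^2}=\frac{\big|\int\big(\mathcal R^{(1)}(wf)+i\mathcal R^{(2)}(wf)\big)^2d\x\big|}{\int(wf)^2d\x}
\]
is the monogenic measure of \cite{Unser,ORS} for the tapered image. Other weights localize it in wavenumber, and $q>1$ responds to crossing patterns. Inserting \eqref{eq:modes} and pairing $m$ with $-m$ gives the absolutely convergent series
\begin{equation}\label{eq:steps}
T=\sum_{m\ge0}Z_m,\qquad Z_m=c_m\int_AaF_{m+q}F_{m-q}^*\,d\lambda ,
\end{equation}
where $c_0=1$ and $c_m=2$ for $m\ge1$. Put $V=\sum_m|Z_m|^2$.

\begin{theorem}[Exact null distribution]\label{th:walk}
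For every isotropic continuous image and every $R$, conditionally on the lengths $|Z_m|$, the steps $Z_m$ point in independent and uniformly distributed directions. If at least two lengths are nonzero, then
\begin{equation}\label{eq:kluyver}
\Pr\{|T|\ge t\mid (|Z_m|)_m\}=1-t\int_0^\infty J_1(ty)\prod_{m\ge0}J_0(|Z_m|y)\,dy,\qquad t>0,
\end{equation}
and the right-hand side evaluated at $t=|T|$ is uniformly distributed on $[0,1]$. Moreover, if $V>0$,
\begin{equation}\label{eq:tail}
\Pr\{|T|\ge t\sqrt V\mid(|Z_m|)_m\}\le e^{t^2}/I_0(2t^2)=e^{-(1+o(1))t^2},\qquad t\to\infty,
\end{equation}
where the inequality holds for all $t>0$. Here $J_m$ and $I_0$ are the Bessel and modified Bessel functions.
\end{theorem}
\begin{IEEEproof}
Replacing $F$ by $U_\zeta F$ leaves $a$ unchanged and multiplies $Z_m$ by $\omega_m=\zeta_{m+q}\zeta_{m-q}^*$. We have $\omega_0=\zeta_q^2$. For $m\ge1$, the factor $\zeta_{m+q}$ occurs neither in $\zeta_{m-q}$ nor in $\omega_0,\ldots,\omega_{m-1}$. Thus the $\omega_m$ are independent and uniform, and Lemma \ref{lem:inv} proves the first claim.

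The conditional characteristic function of $T$ is $\prod_mJ_0(|Z_m|y)$, and Fourier inversion against the indicator of a disc gives Kluyver's formula \eqref{eq:kluyver} for Pearson's walk \cite[\S13.48]{Watson}. With two nonzero steps the integral converges absolutely and $|T|$ has a continuous conditional law, which gives uniformity. Finally, conditionally on the lengths,
\[
E I_0(y|T|)=Ee^{y\operatorname{Re}T}=\prod_mI_0(y|Z_m|)\le e^{y^2V/4}.
\]
Markov's inequality with $y=2t/\sqrt V$ gives \eqref{eq:tail}.
\end{IEEEproof}

The proof also shows that \eqref{eq:kluyver} and \eqref{eq:tail} hold under $\Pr_\zeta$ for any fixed $F$. Theorem \ref{th:walk} allows long memory, singular spectra, and correlation lengths larger than the image. It also yields exact confidence sets for geometric anisotropy. If the covariance is an unknown function of $\boldsymbol\xi^T\mathbf D\boldsymbol\xi$, one retains each $\mathbf D$ for which isotropy of $f(\mathbf D^{-1/2}\x)$ is not rejected.

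\section{Test for isotropy}
\label{sec:test}

\subsection{Determining the threshold}

From now on we consider pixel images. Fix a band $\Omega=\{k_-<k<k_+\}$ with $0<k_-<k_+\le\pi$. The null hypothesis is
\[
H_0:\quad\text{the restriction of $M$ to $\Omega$ is invariant under rotations.}
\]
Nothing is assumed outside $\Omega$. For example, $H_0$ holds for samples of any stationary isotropic field with spectrum in $\{k\le2\pi-k_+\}$, observed in white noise of unknown level.

The lattice is not invariant under rotations, so Lemma \ref{lem:inv} does not apply to $F$. Take $A=\{k_-+\delta\le k\le k_+-\delta\}$ with a margin $\delta>0$. We compare $F$ with the unobserved transform $\Fo$ of the continuous image $f_\Omega(\x)=\int_\Omega e^{i\bu^T\x}d\mathcal Z(\bu)$. With $\hat w(\bk)=\int w(\x)e^{-i\bk^T\x}d\x$, it is $\Fo(\bk)=n^{-1/2}\int_\Omega\hat w(\bk-\bu)\,d\mathcal Z(\bu)$. Therefore
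\begin{equation}\label{eq:leak}
E\|F-\Fo\|^2\le\ell^2\sigma^2,\qquad
\ell=n^{-1/2}\sup_{\bk\in A,\,\bu\in\mathbb T}\Big|\sum_{\x}w(\x)e^{-i(\bk-\bu)^T\x}-1_\Omega(\bu)\hat w(\bk-\bu)\Big| .
\end{equation}
The leakage $\ell$ depends only on the taper and the bands. For $0<\gamma<\alpha<1$, set $\eta=\ell(2/\gamma)^{3/2}|f(\mathbf 0)|$. The \emph{guarded version} of a phase test $\varphi$ of level $\alpha-\gamma$ is\footnote{This infimum is universally measurable, which suffices.}
\[
\bar\varphi=\inf\{\varphi(F'):F'\in\cH,\ \|F'-F\|\le\eta\}.
\]

\begin{theorem}[False alarm probability for pixel images]\label{th:pixel}
For every $R$, every taper, every margin and every field satisfying $H_0$, we have $E\bar\varphi\le\alpha$.
\end{theorem}
\begin{IEEEproof}
Under $H_0$ the image $f_\Omega$ is isotropic, so $E\varphi(\Fo)\le\alpha-\gamma$. Assume $\sigma>0$, the other case being trivial. Each of the events $\|F-\Fo\|>\ell\sigma\sqrt{2/\gamma}$ and $|f(\mathbf 0)|<\gamma\sigma/2$ has probability at most $\gamma/2$. Outside them, $\|F-\Fo\|\le\eta$ and hence $\bar\varphi\le\varphi(\Fo)$.
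\end{IEEEproof}

Our main detector uses the weight $a=b/P$, where $b$ is a bounded real radial function supported in $\Omega$, and $a=0$ where $P=0$. Thus each ring is divided by its own power, and no spectrum is smoothed. The choice $b=1_\Omega$ treats all wavenumbers in the band alike. For this weight,
\begin{equation}\label{eq:lip}
\sup_\zeta|T(U_\zeta F')-T(U_\zeta F)|\le4\|b\|_\infty\|F'-F\|\big/\min_A\sqrt{P},
\end{equation}
where $P$ is the ring power of $F$. Indeed, normalizing each ring gives two functions of norm at most one, at distance at most $2\|F'-F\|/\min_A\sqrt P$. By \eqref{eq:lip}, the number $p$ in Alg.~\ref{alg} bounds $p_{|T|}(F')$ throughout the ball $\|F'-F\|\le\eta$. Theorem \ref{th:pixel} therefore applies to this algorithm.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Level $\alpha$, allowance $\gamma$, band, taper, margin and weight $b$.}
Compute $F$, its modes $F_m$ and its ring power $P$\;
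Compute $Z_m$ and $T$ from \eqref{eq:steps} with $q=1$ and $a=b/P$\;
Set $\tau=8\|b\|_\infty\eta/\min_A\sqrt P$\;
Obtain $p=\Pr_\zeta\{|T(U_\zeta F)|\ge|T|-\tau\}$ from \eqref{eq:kluyver}, with $p=1$ if $|T|\le\tau$\;
\If{$p+\gamma\le\alpha$}{declare the image directional}
\caption{Detector of directionality for an unknown background.}
\label{alg}
\end{algorithm}

\subsection{Optimality}

We now let $R\to\infty$. We take $\delta=R^{-1/4}$ and $\gamma=R^{-2}$. We let $w$ be the convolution of the indicator of $B_{R-\sqrt R}$ with $R^{-1}w_0(\x/\sqrt R)$, where $w_0$ is a fixed smooth radial probability density supported in the unit disc. All competing tests use the pixels in $B_R$.

\begin{definition}
A spectral density $S_0$ is a \emph{regular background} if it is positive almost everywhere on $\mathbb T$ and agrees on $\Omega$ with a radial function that is continuous and positive on $[k_-,k_+]$. A \emph{perturbation} is a bounded real even function $h$ that vanishes outside $\Omega$ and has zero mean on every circle about the origin. The associated local alternative has density $S_0(1+h/\sqrt n)$.
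\end{definition}

Regularity is used only to evaluate power. The false alarm guarantee always holds on all of $H_0$.

\begin{theorem}[No loss of local power]\label{th:local}
Let $S_0$ be a regular background. Call a sequence of tests a \emph{competitor} if its false alarm probability at this single $S_0$ has upper limit at most $\alpha$. A competitor may use knowledge of $S_0$.
\begin{enumerate}
\item[(a)] Let $\|b\|>0$ and $\theta\ge0$. Against $h=\theta b(k)\cos2(\kappa-\nu)$, the power of Alg.~\ref{alg} converges, for each $\nu$, to
\begin{equation}\label{eq:marcum}
Q_1\big(\theta\|b\|/2,\ \sqrt{2\log(1/\alpha)}\big),
\end{equation}
where $Q_1$ is the Marcum function. For every competitor, the power averaged over a uniform $\nu$ has upper limit at most \eqref{eq:marcum}.
\item[(b)] Suppose that the power of a competitor converges to $\beta(h)$ for every perturbation $h$. For each $\epsilon>0$ there is a sequence of guarded phase tests, with false alarm probability at most $\alpha$ on all of $H_0$, whose limiting power is within $\epsilon$ of $\beta(h)$ for all $\|h\|\le1/\epsilon$. The same tests have this power at \emph{every} regular background.
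\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:local}.
\end{IEEEproof}

To detect every kind of anisotropy, we combine all harmonics in
\[
\Psi_0(F)=\sum_{j\ge0,\,q\ge1}2^{-j-q-1}\Big|\int_Ah_{jq}|F|^2d\lambda\Big|,\qquad h_{jq}(\bk)=\cos(jk)e^{-2iq\kappa}.
\]
A few very energetic modes could dominate the random walks and hide the anisotropy, so we damp them. Let $L=\lceil\log R\rceil$ and
\[
\Lambda(F)=\{m:e_m>\|F\|^2/L\ \text{ or }\ |m|>R^2\}.
\]
Let $D_F$ multiply the $m$th mode by $\min\{1,\operatorname{dist}(m,\Lambda(F))/L\}$, and put $\Psi(F)=\Psi_0(D_FF)$. The \emph{omnibus test} is the guarded version of the test that rejects when $p_\Psi\le\alpha-\gamma$.

\begin{theorem}[Consistency and optimal exponent]\label{th:stein}
Let the level $\alpha$ be fixed, or let it decrease so slowly that $\alpha\sqrt{\log R}\to\infty$.
\begin{enumerate}
\item[(a)] For every spectral measure that violates $H_0$, the power of the omnibus test tends to one.
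\item[(b)] If the field has a density $S$ that is continuous and positive on $\mathbb T$, then
\begin{equation}\label{eq:exponent}
-\frac1n\log\Pr\{\text{miss}\}\to\cE(S)=\frac12\int_\Omega\log\frac{S}{S_H}\,d\lambda,\qquad
\frac1{S_H(k)}=\frac1{2\pi}\int_0^{2\pi}\frac{d\kappa}{S(\bk)} .
\end{equation}
No sequence of tests of level $\alpha$ on $H_0$ has a larger exponent, even if it is designed for this $S$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:stein}.
\end{IEEEproof}

Part (a) includes unidirectional fields and sums of plane waves, provided that they have energy in $\Omega$. The two theorems can be realized by a single test. Reject if either the omnibus test rejects at level $\alpha_R=(\log R)^{-1/4}$ or Alg.~\ref{alg} rejects at level $\alpha-\alpha_R$. Once $\alpha_R+\gamma<\alpha$, this test is valid on all of $H_0$. It is consistent, has the exponent \eqref{eq:exponent} and, by the same proof, has the local power \eqref{eq:marcum}.

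We finally localize in space. Consider an $N\times N$ image, where $R\to\infty$, $N/R\to\infty$ and $\log N=O(\log R)$. Fix $b$ with $\|b\|>0$, and $\rho>0$. A \emph{patch of strength $\rho$} is a disc of radius $R$ in the image, centered at a pixel, on which the pixels have the law of the local alternative with
\begin{equation}\label{eq:strength}
h=\theta b(k)\cos2(\kappa-\nu),\qquad \theta\|b\|=4\rho\sqrt{\log(N/R)} .
\end{equation}
The rest of the image is arbitrary. Put $d=\lceil R/\log(N/R)\rceil$, and consider the $K$ discs of radius $R-d$ that lie in the image and have centers in $d\mathbb Z^2$. The \emph{scan} applies Alg.~\ref{alg} to each of them at level $\alpha/K$, with $\gamma=\alpha/(2K)$. Its false alarm probability is at most $\alpha$ whenever each disc satisfies $H_0$, even if the discs are dependent and have different spectra.

\begin{theorem}[Sharp threshold for patches]\label{th:patch}
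If $\rho>1$, the scan detects the patch with probability tending to one, for every regular background and uniformly in position and orientation. If $\rho<1$, every sequence of tests that has level $\alpha$ under white noise has worst-case power at most $\alpha+o(1)$. This holds even if the background is known to be white and $\nu$ is known.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:patch}.
\end{IEEEproof}

\subsection{Relationship with previously proposed tests}

The tests of \cite{Guan,VanHala,Baumhakel} compare finitely many lags or frequencies, and that of \cite{Azais} examines the covariance of the gradient. The test of \cite{Eckle} responds to all departures from isotropy of a sufficiently regular spectral density. These tests have asymptotic guarantees, whereas Theorems \ref{th:walk} and \ref{th:pixel} hold at every size and for every covariance. On the sphere, the walks of \cite{Stannard,Naselsky} are formed from individual harmonic coefficients or from their phase differences. The steps \eqref{eq:steps} instead combine all wavenumbers, because in a bounded planar window different wavenumbers are dependent in an unknown way. Detection limits for correlated patches in white noise were studied in \cite{ABLV}. In Theorem \ref{th:patch} the background is itself correlated and unknown.

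Several of the earlier tests allow irregular sampling or non-Gaussian fields, and ours do not. Some such distributional restriction is needed for a finite-sample guarantee. To see this, take any stationary Gaussian field, and fill the cells of a Poisson--Voronoi tessellation with independent, uniformly rotated copies of it. The result is stationary, isotropic and mixing, and has Gaussian marginals. As the intensity tends to zero, $B_R$ lies in a single cell with probability tending to one. So a test that has level $\alpha$ for all such fields has orientation-averaged power at most $\alpha$ against every stationary Gaussian field.

\subsection{Derivations}

The optimality theorems rest on three lemmas. We write $\mathcal O(R^{-\infty})$ for a quantity that is $\mathcal O(R^{-p})$ for every $p$. Constants $C$ and $c$ may depend on the band, spectrum and weights, but not on $R$. We use \emph{hypercontractivity} in the following form: for $p\ge2$, a polynomial of degree $j$ in Gaussian variables has $L^p$ norm at most $(p-1)^{j/2}$ times its $L^2$ norm \cite[Ch.~5]{Janson}.

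The first lemma says that the energy of a stationary field is spread over many modes. Let $\cD$ be the set of all possible operators $D_F$. Since fewer than $L$ modes can have $e_m>\|F\|^2/L$, we have $|\cD|\le(2R^2+2)^L=e^{o(n)}$.

\begin{lemma}\label{lem:spread}
We have $\ell=\mathcal O(R^{-\infty})$, and $\int_{B_R}J_m(k|\x|)^2d\x\le CR$ for all $m$ and all $k\ge k_-$. For every pixel image,
\[
\sup_mE\,e_m(\Fo)\le C/R,\qquad E\sup_{D\in\cD}\|F-DF\|^2\to0 .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:spread}.
\end{IEEEproof}

Next, identify real $\ell^2(\mathbb Z^2)$ with the Hermitian functions in $L^2(\mathbb T,\lambda)$, and let functions of $\bk$ act by multiplication. Let $W$ and $\Pi_0$ be multiplication in space by $w$ and by the indicator of $B_R$. A field with density $S>0$ almost everywhere can be written $f(\x)=\langle\xi,\sqrt S\chi_\x\rangle$, where $\xi$ is white noise and $\chi_\x=e^{-i\bk^T\x}$. Then $\sqrt nF=1_AW\sqrt S\xi$. Let $\Pi$ be the projection onto the span of the $n$ functions $\sqrt S\chi_\x$ with $\x\in B_R$.

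The vector $\Pi\xi$ is an invertible linear function of the pixels. If $S$ is replaced by $(1+v)S$, with $v$ bounded and even and $\inf v>-1$, this function of the pixels has covariance $\Pi+H$, where $H=\Pi v\Pi$. The likelihood ratio $\cL$ is therefore given by
\begin{equation}\label{eq:LR}
2\log\cL=\langle\xi,H(I+H)^{-1}\xi\rangle-\log\det(I+H).
\end{equation}
Let $\mu_1,\ldots,\mu_n$ be the eigenvalues of $H$ on the range of $\Pi$. Under $(1+v)S$,
\begin{equation}\label{eq:LRalt}
2\log\cL\ \text{ has the law of }\ \sum_i\big(\mu_iG_i^2-\log(1+\mu_i)\big),
\end{equation}
where here and below the $G_i$ are independent standard normal variables. Write $X\approx X'$ if $\|X-X'\|_{\HS}^2=o(n)$. We need the following form of Szeg\H o's theorem \cite{Szego}.

\begin{lemma}\label{lem:szego}
We have $W\approx\Pi_0\approx\Pi$. For fixed bounded real even $v$, we have $v\Pi_0\approx\Pi_0v$, and the empirical distribution of the $\mu_i$ converges to the distribution of $v$ under $\lambda$.
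\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:szego}.
\end{IEEEproof}

For a regular background $S=S_0$ and a perturbation $h$, define
\[
\Delta(h)=\frac{\langle\xi,\Pi h\Pi\xi\rangle-\tr\Pi h\Pi}{2\sqrt n},\qquad
Q(h;F)=\frac{\sqrt n}2\int_A\frac h{\bar P}|F|^2d\lambda,\qquad \bar P(k)=E|\Fo(\bk)|^2 .
\]
Let $T$ and $T_0$ be the statistic \eqref{eq:T} with the weights $b/P$ and $b/\bar P$. The last lemma shows that division by the ring power is as good as knowing the spectrum.

\begin{lemma}\label{lem:ring}
Fix $b$, $q$ and a regular background. Then $\bar P-S_0\to0$ uniformly on $A$. There is an event $\cG$, determined by the ring power of $\Fo$ and of probability $1-\mathcal O(R^{-\infty})$, on which this ring power lies in $[c,C]$ throughout $A$. Moreover:
\begin{enumerate}
\item[(a)] Every $L^p$ norm of $\sqrt n\,1_{\cG}(T-T_0)(\Fo)$ is $\mathcal O(R^{-1/8})$.
\item[(b)] The steps $z_m$ of $\sqrt n\,T_0(\Fo)$ are orthogonal, $\max_mE|z_m|^2\le C/R$, and $\sum_mE|z_m|^2\le C$.
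\item[(c)] For $h=b\cos2q\kappa$ and for $h=b\sin2q\kappa$, we have $Q(h;\Fo)-\Delta(h)\to0$ in mean square.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:ring}.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

Suppose that a continuous image has $\hat\cU=0.6$. If its walk consists of two steps of length $0.4\|F\|^2$, the exact $p$-value is $(2/\pi)\arccos0.75\approx0.46$. Suppose instead that no step is longer than $\|F\|^2/50$. Since $\sum_m|Z_m|\le\|F\|^2$, we have $V\le\|F\|^4/50$, and \eqref{eq:tail} bounds the $p$-value by $e^{18}/I_0(36)<2.3\times10^{-7}$. The same degree of directionality can thus be unremarkable or conclusive, and the image itself shows which.

For a density $S$, let $\cU=|\int_\Omega e^{-2i\kappa}S\,d\lambda|/\int_\Omega S\,d\lambda$ be the monogenic measure in the band. For $b=1_\Omega$, the first argument of \eqref{eq:marcum} is $\cU\sqrt{n\lambda(\Omega)}$, and the threshold in Theorem \ref{th:patch} is
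\[
\cU=2\sqrt{\frac{\log(N/R)}{n\lambda(\Omega)}} .
\]
The density that equals $S_0(k)|1-\cU e^{2i(\kappa-\nu)}|^{-2}$ on $\Omega$ has measure $\cU$, and its exponent is $\cE=\frac12\lambda(\Omega)\log(1+\cU^2)$. None of these expressions involves the radial spectrum.

\section{Conclusions}

Isotropy of a Gaussian field can be tested from one image, with a guaranteed false alarm probability and without any model for the covariance. The guarantee costs nothing in local power, in miss exponent, or in the worst-case threshold for patches, and the test is localized in space and wavenumber.

Some limitations remain. Theorems \ref{th:local} and \ref{th:stein} compare tests on a circular window, and we do not know whether a valid test can attain full local power on a rectangle. Aliasing into $\Omega$ generally violates $H_0$. Our taper and margin were chosen for the asymptotic proofs. Theorem \ref{th:pixel} permits any others, and we have not studied numerically which are best for small images.

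\appendices

\section{Proof of Lemma \ref{lem:spread}}
\label{app:spread}

The taper satisfies $|\nabla w|\le CR^{-1/2}$ and $n^{-1}\int w^2d\x\to1$. For every $p$,
\begin{equation}\label{eq:decay}
|\hat w(\bk)|\le C_pR^2(1+\sqrt R\,k)^{-p}.
\end{equation}
Hence $\Phi_R=\hat w^2/n$ is an approximate identity with mass $\mathcal O(R^{-\infty})$ outside $\{k<\delta\}$. By Poisson summation, the sum in \eqref{eq:leak} equals $\sum_{\mathbf j\in\mathbb Z^2}\hat w(\bk-\bu+2\pi\mathbf j)$. Every argument has length at least $\delta$, except possibly when $\mathbf j=\mathbf 0$ and $\bu\in\Omega$. Since $\sqrt R\,\delta=R^{1/4}$, \eqref{eq:decay} gives $\ell=\mathcal O(R^{-\infty})$.

The Bessel bound is a standard trace estimate, which we prove for completeness. We have $2\pi|J_m(k|\x|)|=|\int_0^{2\pi}e^{i\bk^T\x+im\kappa}d\kappa|$. Split the circle into four arcs, on each of which $|\sin\kappa|$ or $|\cos\kappa|$ is at least $1/\sqrt2$. In the first case, substitute $t=k\cos\kappa$ and apply Plancherel's theorem in $x_1$. For each $x_2$, the squared $L^2(dx_1)$ norm of the contribution of the arc is $2\pi\int d\kappa/(k|\sin\kappa|)\le C/k$. Now integrate over $|x_2|\le R$. The second case is symmetric.

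By the Jacobi--Anger expansion, the $m$th angular coefficient of $f_\Omega$ at radius $r$ has variance $\int_\Omega J_m(|\bu|r)^2dM(\bu)$. The Fourier transform preserves angular order, so Plancherel's theorem gives
\begin{equation}\label{eq:em}
E\,e_m(\Fo)\le\frac1n\int_\Omega\int_{B_R}J_m(|\bu||\x|)^2\,d\x\,dM(\bu)\le\frac CR .
\end{equation}
For every $D\in\cD$,
\[
\|\Fo-D\Fo\|^2\le2L^2\max_me_m(\Fo)+\sum_{|m|>R^2-L}e_m(\Fo).
\]
Gaussianity gives $Ee_m^2\le3(Ee_m)^2$. Also $\sum_mEe_m\le C$, so $E\max_me_m\le CR^{-1/2}$. The last sum has mean $\mathcal O(R^{-2})$, by the first inequality in \eqref{eq:em} and $\sum_mm^2J_m(t)^2=t^2/2$. Finally, \eqref{eq:leak} lets us replace $\Fo$ by $F$.

\section{Proof of Lemma \ref{lem:szego}}
\label{app:szego}

The taper equals one at all but $o(n)$ pixels of $B_R$, so $W\approx\Pi_0$. Trigonometric polynomials are dense in $L^2(S\,d\lambda)$. Given $\epsilon>0$, we can thus choose one, say $t$, with $\|1-\sqrt S\,t\|\le\epsilon$. For all but $o(n)$ pixels $\x\in B_R$, the function $\sqrt S\,t\chi_\x$ lies in the range of $\Pi$, and then $\|(I-\Pi)\chi_\x\|\le\epsilon$. Both projections have rank $n$, so
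\[
\|\Pi-\Pi_0\|_{\HS}^2=2\tr\Pi_0(I-\Pi)\le2\epsilon^2n+o(n).
\]
Let $v_{\mathbf y}$ be the Fourier coefficients of $v$. Then $\|v\Pi_0-\Pi_0v\|_{\HS}^2=\sum_{\mathbf y}|v_{\mathbf y}|^2N_{\mathbf y}$, where $N_{\mathbf y}$ counts the $\x$ for which exactly one of $\x$ and $\x+\mathbf y$ lies in $B_R$. Since $N_{\mathbf y}\le2n$ and $N_{\mathbf y}/n\to0$, this is $o(n)$. It follows that $(\Pi v\Pi)^j\approx\Pi_0v^j\Pi_0$ for each $j\ge1$. The difference has rank at most $2n$, so its trace is $o(n)$. As $\tr\Pi_0v^j\Pi_0=n\int v^jd\lambda$, all moments converge.

\section{Proof of Lemma \ref{lem:ring}}
\label{app:ring}

Put $S_\Omega=1_\Omega S_0$, which is bounded. We have $\bar P=\Phi_R*S_\Omega$, which gives the uniform convergence. By \eqref{eq:decay}, covariances between values of $\Fo$ on circles whose radii differ by at least $2\delta$ are $\mathcal O(R^{-\infty})$. By Plancherel's theorem,
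\begin{equation}\label{eq:op}
\text{the covariance operator of $\Fo$ on $L^2(A,\lambda)$ has norm at most $C/n$.}
\end{equation}
The mode $\Fo_m(k)$ is the integral of $f_\Omega$ against a function of modulus $n^{-1/2}w(\x)|J_m(k|\x|)|$. Lemma \ref{lem:spread} therefore gives $E|\Fo_m(k)|^2\le C/R$, while $\sum_mE|\Fo_m(k)|^2=\bar P(k)\le C$.

Let $P$ be the ring power of $\Fo$, and set
\[
X(k)=P(k)-\bar P(k),\qquad Y(k)=\sum_{m\in\mathbb Z}\Fo_{m+q}(k)\,\Fo_{m-q}(k)^* .
\]
The terms of $X$ with $m\ge0$ are independent, and those of $Y$ are orthogonal, by Lemma \ref{lem:inv} and the proof of Theorem \ref{th:walk}. Both variables are thus centered with variance $\mathcal O(1/R)$. By hypercontractivity, all their $L^p$ norms are $\mathcal O(R^{-1/2})$, uniformly in $k$.

Differentiating in $k$ multiplies the taper by a function bounded by $R$, so the $L^p$ norms of $X'(k)$ are $\mathcal O(R)$. From
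\[
\sup_kX^{2p}\le C\int X^{2p}dk+2p\int|X|^{2p-1}|X'|\,dk
\]
we get $E\sup_kX^{2p}=\mathcal O(R^{3/2-p})$ for each integer $p\ge1$. The event $\cG=\{\sup|X|\le\frac12\min\bar P\}$ therefore has the stated properties.

\emph{(a)} On $\cG$,
\[
\sqrt n(T-T_0)=-\sqrt n\int_A\frac{bXY}{\bar P^2}\,d\lambda+\sqrt n\int_A\frac{bX^2Y}{\bar P^2P}\,d\lambda .
\]
The second term has $L^p$ norms $\mathcal O(R\cdot R^{-3/2})$ on $\cG$. For the first, note that $E[X(k)Y(k)]=0$, because a rotation fixes $X$ and changes the phase of $Y$. Expand the covariance of $X(k)Y(k)$ and $X(k')Y(k')$ by Isserlis' formula. The pairings that do not join the two circles sum to zero. The covariance is therefore $\mathcal O(R^{-\infty})$ if $|k-k'|\ge2\delta$, and it is $\mathcal O(R^{-2})$ in any case. The first term thus has second moment $\mathcal O(\delta)$, and hypercontractivity proves (a).

\emph{(b)} Orthogonality follows from Theorem \ref{th:walk}. Let $\Gamma_m$ be the covariance operator of $\Fo_m$. By \eqref{eq:op}, $\|\Gamma_m\|_{\HS}^2\le(C/n)Ee_m$. Isserlis' formula and Lemma \ref{lem:inv} give
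\[
E|z_m|^2\le Cn\|\Gamma_{m+q}\|_{\HS}\|\Gamma_{m-q}\|_{\HS}\le C(Ee_{m+q}+Ee_{m-q}).
\]
Now use Lemma \ref{lem:spread} and $\sum_mEe_m\le C$.

\emph{(c)} The variable $Q(h;\Fo)$ has mean zero. Apply \eqref{eq:leak} to the samples of $f_\Omega$. It shows that, up to $\mathcal O(R^{-\infty})$ in mean square,
\[
Q(h;\Fo)=\frac1{2\sqrt n}\big\langle\xi,\sqrt{S_\Omega}\,Wa_RW\sqrt{S_\Omega}\,\xi\big\rangle,\qquad a_R=1_Ah/\bar P .
\]
The functions $a_R$ are uniformly bounded and converge to $h/S_0$ in $L^2$. Since $\|v\Pi_0\|_{\HS}^2=n\|v\|^2$ for any bounded $v$, Lemma \ref{lem:szego} gives
\[
\sqrt{S_\Omega}\,Wa_RW\sqrt{S_\Omega}\approx\sqrt{S_\Omega}\,\Pi_0(h/S_0)\Pi_0\sqrt{S_\Omega}\approx\Pi_0h\Pi_0\approx\Pi h\Pi .
\]
The variance of $\langle\xi,B\xi\rangle$ is $2\|B\|_{\HS}^2$ for symmetric $B$, which proves (c).

\section{Proof of Theorem \ref{th:local}}
\label{app:local}

A centered Gaussian quadratic form with bounded variance $s^2$ and eigenvalues $\mathcal O(n^{-1/2})$ has characteristic function $e^{-s^2t^2/2}+\mathcal O(n^{-1/2})$. By Lemma \ref{lem:szego}, the variables $\Delta(h)$ are therefore jointly asymptotically normal under $S_0$, with covariances $\langle h,h'\rangle/2$. Expanding \eqref{eq:LR} with $v=h/\sqrt n$ gives
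\begin{equation}\label{eq:LAN}
\log\cL=\Delta(h)-\|h\|^2/4+o_P(1).
\end{equation}
The local alternatives are thus contiguous to $S_0$, and Le Cam's third lemma applies \cite[Ch.~6]{vdV}.

Choose an orthogonal basis $h_1,h_2,\ldots$ of the closed span of the perturbations. We take $\|h_j\|^2=2$, with each $h_j$ of the form $b_j\cos2q_j\kappa$ or $b_j\sin2q_j\kappa$ for a bounded radial $b_j$. Fix $K$, and let $\hat\Delta(F)$ be the vector with entries $\frac{\sqrt n}2\int_Ah_j|F|^2P^{-1}d\lambda$, $j\le K$. Let $Q(F)$ and $\Delta$ have entries $Q(h_j;F)$ and $\Delta(h_j)$, and let $G=(G_1,\ldots,G_K)$. By Lemma \ref{lem:ring}, the vectors $\hat\Delta(\Fo)$, $Q(\Fo)$ and $\Delta$ differ by $o_P(1)$. By \eqref{eq:leak}, \eqref{eq:lip} and Lemma \ref{lem:spread},
\begin{equation}\label{eq:guard}
\sup_\zeta\ \sup_{\|F'-F\|\le\eta}|\hat\Delta(U_\zeta F')-\hat\Delta(U_\zeta\Fo)|=o_P(1),\qquad\sqrt n\,\tau=o_P(1).
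\end{equation}

We claim that, for every bounded continuous $\psi$,
\begin{equation}\label{eq:cclt}
E_\zeta\psi(\hat\Delta(U_\zeta\Fo))\to E\psi(G)\quad\text{in probability.}
\end{equation}
Fix $\zeta$. By \eqref{eq:op}, any linear combination of the entries of $Q(\Fo)$ and $Q(U_\zeta\Fo)$ is a centered quadratic form with eigenvalues $\mathcal O(n^{-1/2})$, uniformly in $\zeta$. The two vectors have the same covariance matrix, which tends to the identity. An entry of $Q(U_\zeta\Fo)$ is, up to sign, the real or imaginary part of $\frac12\sum_m\omega_mz_m$. Its covariance with an entry $Q_i$ of $Q(\Fo)$ has mean square over $\zeta$ at most
\[
\sum_m|E[z_mQ_i]|^2\le EQ_i^2\max_mE|z_m|^2\to0,
\]
by Bessel's inequality and Lemma \ref{lem:ring}(b). For uniform $\zeta$, the pair $(Q(\Fo),Q(U_\zeta\Fo))$ therefore converges in law to two independent copies of $G$. By Lemma \ref{lem:inv}, so does $(\hat\Delta(U_\zeta\Fo),\hat\Delta(U_{\zeta'}\Fo))$ for independent uniform $\zeta,\zeta'$. The first two moments of the left side of \eqref{eq:cclt} thus converge to $E\psi(G)$ and its square, which proves the claim. This is Hoeffding's argument \cite{Hoeffding}.

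Now take any competitor $\varphi_R$. Along a subsequence, $(\varphi_R,\Delta(h_1),\Delta(h_2),\ldots)$ converges in law under $S_0$ to some $(\varphi_\infty,G_1,G_2,\ldots)$ with $E\varphi_\infty\le\alpha$. By \eqref{eq:LAN} and $L^2$ approximation of $h$ in the basis, the power along this subsequence converges to $E[\varphi_\infty\cL_h]$, where
\[
\cL_h=\exp\Big(\tfrac12\sum_j\langle h,h_j\rangle G_j-\|h\|^2/4\Big),\qquad E\cL_h^2=e^{\|h\|^2/2}.
\]

\emph{(a)} Let $h_1,h_2$ be proportional to $b\cos2\kappa$ and $b\sin2\kappa$, and let $K=2$. Then $\sqrt n|T|=\|b\||\hat\Delta|$. By \eqref{eq:guard} and \eqref{eq:cclt}, Alg.~\ref{alg} agrees with the test $|\Delta|^2>2\log(1/\alpha)$ with probability tending to one under $S_0$. Both are functions of the pixels, so they also agree under the alternatives, by contiguity. There, $\Delta$ converges to $G+s(\cos2\nu,\sin2\nu)$ with $s=\theta\|b\|/2$, which gives \eqref{eq:marcum}. The average of $\cL_h$ over $\nu$ is $e^{-s^2/2}I_0(s|G|)$, a nondecreasing function of $|G|$. The Neyman--Pearson lemma now bounds every subsequential limit of a competitor's average power by \eqref{eq:marcum}.

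\emph{(b)} By martingale convergence, $E[\varphi_\infty\mid G_1,G_2,\ldots]$ can be approximated in $L^2$ by $\psi(G)$, where $K$ is finite, $\psi:\mathbb R^K\to[0,1]$ is Lipschitz and $E\psi(G)\le\alpha$. By the Cauchy--Schwarz inequality we can ensure that $|E[\psi(G)\cL_h]-\beta(h)|\le\epsilon$ for $\|h\|\le1/\epsilon$. The function
\[
\varphi(F)=\psi(\hat\Delta(F))\min\Big\{1,\ \frac{\alpha-\gamma}{E_\zeta\psi(\hat\Delta(U_\zeta F))}\Big\}
\]
is a phase test of level $\alpha-\gamma$. At any regular background, \eqref{eq:guard} and \eqref{eq:cclt} give $\bar\varphi=\psi(\Delta)+o_P(1)$. By contiguity, its power converges to $E[\psi(G)\cL_h]$.

\section{Proof of Theorem \ref{th:stein}}
\label{app:stein}

The operator $D_F$ commutes with $U_\zeta$ and does not change when $F$ is replaced by $U_\zeta F$. Every mode of $D_FF$ has energy at most $\|F\|^2/L$. By \eqref{eq:steps} and the Cauchy--Schwarz inequality, each walk that enters $\Psi$ has $V\le4\|F\|^4/L$. Hence $E_\zeta\Psi(U_\zeta F)\le2\|F\|^2/\sqrt L$, and Markov's inequality gives
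\[
\Psi(F)\,p_\Psi(F)\le2\|F\|^2/\sqrt L\qquad\text{for every }F\in\cH .
\]
Also, $|\Psi_0(F)-\Psi_0(F')|\le(\|F\|+\|F'\|)\|F-F'\|$. If the omnibus test does not reject, some $F'$ within $\eta$ of $F$ has $p_\Psi(F')>\alpha-\gamma$. Taking $D=D_{F'}$, we find that
\begin{equation}\label{eq:accept}
\Psi_0(DF)\le\frac{2(\|F\|+\eta)^2}{(\alpha-\gamma)\sqrt L}+\eta(2\|F\|+\eta)\quad\text{for some }D\in\cD .
\end{equation}

\emph{(a)} The norm $\|F\|$ is bounded in probability, and $\eta=o_P(1)$. By \eqref{eq:accept} and Lemma \ref{lem:spread}, $\Pr\{\text{miss}\}\le\Pr\{\Psi_0(F)\le t\}+o(1)$ for every $t>0$. The measure $M$ is even, and the functions $\cos(jk)$ span a dense subspace of $C[k_-,k_+]$. Since $H_0$ fails, there is therefore a real or imaginary part $g$ of some $h_{jq}$ with $\int_\Omega g\,dM\ne0$. Put $\Xi=\int_Ag|F|^2d\lambda$. By \eqref{eq:leak} and dominated convergence,
\[
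E\Xi=\int_\Omega\Phi_R*(1_Ag)\,dM+o(1)\to\int_\Omega g\,dM .
\]
The Carbery--Wright inequality \cite{CW} states that $\Pr\{|\Xi|\le t(E\Xi^2)^{1/2}\}\le C\sqrt t$ for every nonzero quadratic polynomial $\Xi$ in Gaussian variables, with an absolute constant $C$. Since $E\Xi^2\ge(E\Xi)^2$ and $\Psi_0(F)\ge c|\Xi|$, we obtain $\limsup\Pr\{\text{miss}\}\le C\sqrt t$. Now let $t\to0$.

\emph{(b), achievability.} On the closure of $\Omega$, the function $g_*=1/S_H-1/S$ is continuous and even, and has zero mean on each circle. It is thus a uniform limit of finite real combinations $g$ of the real and imaginary parts of the $h_{jq}$. We extend these by zero outside $\Omega$. Since $1+Sg_*=S/S_H$, given $\epsilon>0$ we can fix such a $g$ with
\[
1+Sg\ge c>0,\qquad\tfrac12\int\log(1+Sg)\,d\lambda\ge\cE(S)-\epsilon .
\]
We have $\|F\|^2\le n^{-1}\sum_{B_R}f^2$, which is at most $\max S$ times a $\chi^2_n/n$ variable. So for large $C_1$, the event $\{\|F\|^2\le C_1,\ \eta\le1/R\}$ fails with probability at most $e^{-n(\cE(S)+1)}$ when $R$ is large. On this event, a miss implies by \eqref{eq:accept} that $\int g|DF|^2d\lambda\le\epsilon$ for some $D\in\cD$.

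Fix $D$. Let $\Theta=D1_AW$, a contraction of rank at most $n$, so that $\sqrt nDF=\Theta\sqrt S\xi$. Put
\[
B=\sqrt S\,\Theta^*g\,\Theta\sqrt S,\qquad B'=\Theta^*Sg\,\Theta .
\]
We show that $\Theta\sqrt S-\sqrt S\Theta\to0$ in operator norm, uniformly in $D$. First, $\sqrt S$ is a uniform limit of trigonometric polynomials, and the commutator of $W$ with $\chi_{\mathbf y}$ has norm at most $|\mathbf y|\sup|\nabla w|$. Second, on the closure of $\Omega$, $\sqrt S$ is a uniform limit of finite sums $\sum_ja_j(k)e^{ij\kappa}$. The commutator of $D$ with $a_je^{ij\kappa}$ has norm at most $|j|\|a_j\|_\infty/L$, because consecutive multipliers of $D$ differ by at most $1/L$.

It follows that $B-B'\to0$ in operator norm. Both operators have rank at most $n$, and $I+B'\ge cI$. Hence $I+B$ is positive definite for large $R$, and $\log\det(I+B)=\log\det(I+B')+o(n)$.

If $u$ is a unit eigenvector of $B'$, its eigenvalue is $\int Sg|\Theta u|^2d\lambda$, and $|\Theta u|^2d\lambda$ has mass at most one. Apply Jensen's inequality to $t\mapsto\log(1+t)$, which vanishes at zero, and sum over an orthonormal eigenbasis. This gives
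\[
\log\det(I+B')\ge\tr\big(\Theta^*\log(1+Sg)\,\Theta\big)=n\int\log(1+Sg)\,d\lambda+o(n).
\]
For the equality, note that the trace is $nE\int\log(1+Sg)|DF|^2d\lambda$ for a white noise image. Lemma \ref{lem:spread} removes $D$, uniformly over $\cD$, and for white noise $E|F(\bk)|^2=n^{-1}\sum w^2\to1$. The Chernoff bound now yields
\[
\Pr\Big\{\int g|DF|^2d\lambda\le\epsilon\Big\}\le e^{n\epsilon/2}\det(I+B)^{-1/2}\le e^{-n(\cE(S)-2\epsilon)}
\]
for large $R$. Sum over the $e^{o(n)}$ operators $D$ and let $\epsilon\to0$.

\emph{(b), converse.} Let $S_*$ equal $S_H$ on $\Omega$ and $S$ elsewhere. It satisfies $H_0$. The function $v=S_*/S-1$ has integral zero. By \eqref{eq:LRalt} and Lemma \ref{lem:szego}, the likelihood ratio of $S_*$ to $S$ satisfies, in probability under $S_*$,
\[
n^{-1}\log\cL\to\tfrac12\int\big(v-\log(1+v)\big)d\lambda=\cE(S).
\]
A test of level $\alpha$ accepts with probability at least $1-\alpha$ under $S_*$. Restricting to the event $\cL\le e^{n(\cE(S)+\epsilon)}$ shows that it accepts with probability at least $(1-\alpha-o(1))e^{-n(\cE(S)+\epsilon)}$ under $S$.

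\section{Proof of Theorem \ref{th:patch}}
\label{app:patch}

\emph{Achievability.} One of the scanned discs lies in the patch. Its radius is $(1-o(1))R$, so we may work on $B_R$ and change $\theta$ by a factor $1-o(1)$. We have $\log K=(2+o(1))\log(N/R)$. Since $1/\gamma$ is polynomial in $R$, we still have $\eta=\mathcal O(R^{-\infty})|f(\mathbf 0)|$.

We first work under $S_0$. By Lemma \ref{lem:ring}(c), $\sum_m|z_m|^2$ has mean $2\|b\|^2+o(1)$. Each mode enters at most two steps, and the modes are independent. The variance of this sum is therefore at most $C\sum_mE|z_m|^4=\mathcal O(1/R)$, and by hypercontractivity its centered $L^p$ norms are $\mathcal O(R^{-1/2})$.

Next, $\sqrt{V(F)}$ is the $L^2(\Pr_\zeta)$ norm of $T(U_\zeta F)$. Hence
\[
\sqrt{nV(\Fo)}\le\Big(\sum_m|z_m|^2\Big)^{1/2}+\big(nE_\zeta|(T-T_0)(U_\zeta\Fo)|^2\big)^{1/2}.
\]
On $\cG$, the last term has $L^p$ norms $\mathcal O(R^{-1/8})$, by Jensen's inequality, Lemma \ref{lem:inv} and Lemma \ref{lem:ring}(a). We pass from $\Fo$ to $F$ using \eqref{eq:leak}, \eqref{eq:lip} and hypercontractivity. It follows that, for each $\epsilon>0$, the event
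\begin{equation}\label{eq:good}
\sqrt n\,(|T(F)|-\tau)\ge\sqrt n\,|T_0(F)|-\epsilon,\qquad nV(F)\le2\|b\|^2+\epsilon
\end{equation}
fails with probability $\mathcal O(R^{-\infty})$ under $S_0$. This event depends only on the pixels in the disc.

The likelihood ratio of the alternative satisfies $E\cL^2=\prod_i(1-\mu_i^2)^{-1/2}\le\exp(\theta^2\|b\|_\infty^2)$ for large $R$, which is polynomial in $R$. By the Cauchy--Schwarz inequality, \eqref{eq:good} also holds with probability tending to one under the alternative.

Under the alternative, $E|\Fo|^2=\Phi_R*(1_\Omega S)$ with $S=S_0(1+h/\sqrt n)$. The radial part contributes nothing to $T_0$. So, by \eqref{eq:leak}, $\sqrt n\,T_0(F)$ has mean $(1+o(1))\theta\|b\|^2e^{-2i\nu}/2$. Its variance is bounded, because \eqref{eq:op} still holds. With probability tending to one, therefore,
\[
\frac{(|T|-\tau)^2}{V}\ge(1-\epsilon')\frac{\theta^2\|b\|^2}8=(1-\epsilon')\,2\rho^2\log(N/R),
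\]
where $\epsilon'>0$ is arbitrarily small. If $\rho>1$, then \eqref{eq:tail} gives $p\le\alpha/(2K)$ for large $R$, and the scan rejects. All estimates are uniform in $\nu$ and in the position of the patch.

\emph{Converse.} Choose $K_0\asymp(N/R)^2$ disjoint discs of radius $R$, centered at pixels, in a white noise image. Replace one of them, chosen uniformly, by an independent patch with $S_0=1$. The likelihood ratio of this mixture is $K_0^{-1}\sum_j\cL_j$, where the $\cL_j$ are independent and identically distributed under white noise.

When disc $j$ is the patch, \eqref{eq:LRalt} and Lemma \ref{lem:szego} show that $\log\cL_j$ has mean $(1+o(1))\|h\|^2/4=(\rho^2+o(1))\log K_0$ and variance $\mathcal O(\log K_0)$. Choose $\rho^2<t<1$ and put $\tilde\cL_j=\cL_j1\{\cL_j\le K_0^t\}$. Under white noise, $E\tilde\cL_j\to1$, and $K_0^{-1}\sum_j\tilde\cL_j$ has variance at most $K_0^{t-1}\to0$. Since $E(\cL_j-\tilde\cL_j)\to0$, the likelihood ratio of the mixture tends to one in $L^1$. The power averaged over the $K_0$ positions is thus at most $\alpha+o(1)$.

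\begin{thebibliography}{99}
\bibitem{Felsberg} M. Felsberg and G. Sommer, ``The monogenic signal,'' \emph{IEEE Trans. Signal Process.}, vol. 49, 2001.
\bibitem{Unser} M. Unser, D. Sage, and D. Van De Ville, ``Multiresolution monogenic signal analysis using the Riesz--Laplace wavelet transform,'' \emph{IEEE Trans. Image Process.}, vol. 18, 2009.
\bibitem{ORS} S. Olhede, D. Ram\'irez, and P. J. Schreier, ``Detecting directionality in random fields using the monogenic signal,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1304.2998.
\bibitem{Weller} Z. D. Weller and J. A. Hoeting, ``A review of nonparametric hypothesis tests of isotropy properties in spatial data,'' \emph{Statist. Sci.}, vol. 31, pp. 305--324, 2016.
\bibitem{Cabana} E. M. Caba\~na, ``Affine processes: a test of isotropy based on level sets,'' \emph{SIAM J. Appl. Math.}, vol. 47, 1987.
\bibitem{Azais} J.-M. Aza\"is, F. Dalmao, and Y. De Castro, ``Gaussian random field's anisotropy using excursion sets,'' arXiv:2512.11085, 2025.
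\bibitem{Guan} Y. Guan, M. Sherman, and J. A. Calvin, ``A nonparametric test for spatial isotropy using subsampling,'' \emph{J. Amer. Statist. Assoc.}, vol. 99, 2004.
\bibitem{VanHala} M. Van Hala, S. Bandyopadhyay, S. N. Lahiri, and D. J. Nordman, ``A general frequency domain method for assessing spatial covariance structures,'' \emph{Bernoulli}, vol. 26, 2020.
\bibitem{Eckle} T. Eckle, A. van Delft, and H. Dette, ``Balancing the edge effect and dimension of spectral spatial statistics under irregular sampling with applications to isotropy testing,'' arXiv:2401.07522, 2024.
\bibitem{Baumhakel} J. Baumhakel, S. H\"ormann, and M. Neumann, ``Testing isotropy of random fields with values in abstract spaces,'' arXiv:2611.14011, 2026.
\bibitem{Yadrenko} M. I. Yadrenko, \emph{Spectral Theory of Random Fields}. Optimization Software, 1983.
\bibitem{Theiler} J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, and J. D. Farmer, ``Testing for nonlinearity in time series: the method of surrogate data,'' \emph{Physica D}, vol. 58, pp. 77--94, 1992.
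\bibitem{Coles} P. Coles, P. Dineen, J. Earl, and D. Wright, ``Phase correlations in cosmic microwave background temperature maps,'' arXiv:astro-ph/0310252, 2003.
\bibitem{Stannard} A. Stannard and P. Coles, ``Random-walk statistics and the spherical harmonic representation of CMB maps,'' arXiv:astro-ph/0410633, 2004.
\bibitem{Naselsky} P. Naselsky \emph{et al.}, ``Statistics of phase correlations as a test for non-Gaussianity of the CMB maps,'' arXiv:astro-ph/0505011, 2005.
\bibitem{Hoeffding} W. Hoeffding, ``The large-sample power of tests based on permutations of observations,'' \emph{Ann. Math. Statist.}, vol. 23, 1952.
\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed. Cambridge Univ. Press, 1944.
\bibitem{ABLV} E. Arias-Castro, S. Bubeck, G. Lugosi, and N. Verzelen, ``Detecting Markov random fields hidden in white noise,'' \emph{Bernoulli}, vol. 24, 2018.
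\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\bibitem{Szego} U. Grenander and G. Szeg\H o, \emph{Toeplitz Forms and Their Applications}. Univ. California Press, 1958.
\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge Univ. Press, 1998.
\bibitem{CW} A. Carbery and J. Wright, ``Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$,'' \emph{Math. Res. Lett.}, vol. 8, 2001.
\end{thebibliography}

\end{document}
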